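\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}[thm]{Problem}

\makeatletter \@addtoreset{equation}{section} \makeatother

\begin{document}

\begin{center}
{\Large\bf On the Degree Sets of General Factors\\[8pt]
in Regular Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Call a set $H$ of integers $r$-unavoidable if every $r$-regular graph, with loops and multiple edges allowed, has a spanning subgraph whose degrees all lie in~$H$. For even~$r$, these sets are given by Petersen's theorem. We classify them for odd~$r$, apart from one borderline value of one parameter. Away from that value, the answer depends only on the largest odd element~$t$ and the smallest even element $r-s$ of~$H$. The threshold for~$r$ is about $(t+s)^2/8$ when $t\le s\le 3t$, and about $t(s-t)$ when $s\ge 3t$ and $t$ is large. In particular, Tutte's theorem on $\{k,\,k+1\}$-factors extends to $\{k,\,k+d\}$-factors for every odd $d\le (r-3)/2$, and this bound is sharp up to an additive constant. For two-element sets, we also find the exact threshold when $5\le t\le s/4$ and, for $t\ge3$, the edge-connectivity needed beyond the threshold.
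\end{abstract}

\noindent\textbf{2020 AMS Classification:} 05C70

\section{Introduction}

Graphs are finite, and may have loops and multiple edges unless they are called simple. A loop adds~$2$ to the degree $d_G(v)$ of its vertex. For a set $H\subseteq\{0,1,\ldots,r\}$, an {\em $H$-factor} of an $r$-regular graph is a spanning subgraph with all degrees in~$H$. We say that $H$ is {\em $r$-unavoidable} if every $r$-regular graph has an $H$-factor. The two classical examples are due to Petersen~\cite{Pet} and Tutte~\cite{Tut}.

\begin{thm}[Petersen]\label{thm-Pet}
If $r$ and $k$ are even and $0\le k\le r$, then $\{k\}$ is $r$-unavoidable.
\end{thm}

\begin{thm}[Tutte]\label{thm-Tut}
If $0\le k<r$, then $\{k,\,k+1\}$ is $r$-unavoidable.
\end{thm}

Bollob\'as, Saito and Wormald~\cite{BSW} settled the one-element sets for every edge-connectivity. Lu, Wang and Yu~\cite{LWY} took up general factors of regular graphs. They extended Theorem~\ref{thm-Tut} to dense sets that vary with the vertex, and constructed graphs of even degree without $\{k,\,r-k\}$-factors. When the set is the same at all vertices, their density condition forces it to contain two consecutive integers. Hasanvand~\cite{Has} treated two prescribed degrees in highly edge-connected graphs. Without connectivity assumptions, work on larger gaps has concentrated on two degrees with sum~$r$; see \cite{AK,AR,BKM}.

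\begin{thm}[Akbari--Kano, Axenovich--Rollin]\label{thm-AK}
Let $r$ be odd and $1\le k<r/2$. The set $\{k,\,r-k\}$ is $r$-unavoidable if $k$ is even or $r\le 3k$. It is not $r$-unavoidable if $k$ is odd and $r\ge(k+1)(k+2)$.
\end{thm}

These results are instances of one question.

\begin{prb}\label{prb}
Which sets are $r$-unavoidable?
\end{prb}

For even~$r$, they are the sets containing an even number, by Theorem~\ref{thm-Pet} and the graph~$K_{r+1}$. So let $r$ be odd. A set containing $0$ or~$r$ is trivially unavoidable. A set of positive even numbers is not, as is shown by any graph with a vertex incident with $r$ bridges. By taking complements, neither is a set of odd numbers less than~$r$.

There remain the sets $H\subseteq\{1,\ldots,r-1\}$ with elements of both parities. Such a set has {\em type} $(t,s)$ if its largest odd element is~$t$ and its smallest even element is~$r-s$. Both $t$ and~$s$ are odd. Complementing the factor interchanges them, so we may assume that $t\le s$. Define $R(1,s)=2s+5$ and, for $t\ge3$,
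\[
R(t,s)=\max\bigl\{\,i\,(t+s+7-2i)\ \big|\ i\hbox{ odd},\ 3\le i\le t\,\bigr\}.
\]
For $3\le t\le s$, this number equals $t(s-t+7)$ if $s\ge 3t-10$, and is within~$2$ of $(t+s+7)^2/8$ otherwise. Our main result is as follows.

\begin{thm}\label{thm-main}
Let $r$ be odd, and let $H$ have type $(t,s)$ with $t\le s$.
\begin{enumerate}
\item[{\rm(i)}] If $r<R(t,\,s-2)$, then every $r$-regular graph has a $\{t,\,r-s\}$-factor, and hence an $H$-factor.
\item[{\rm(ii)}] If $r\ge R(t,s)$ and $r>(t+1)(s-t+3)$, then some $r$-regular graph has no $H$-factor. It can be chosen simple if the differences of the elements of~$H$ have a common divisor greater than~$1$.
\end{enumerate}
\end{thm}

This falls just short of a complete answer to Problem~\ref{prb}: for given $r$ and~$s$, at most one value of $t\le s$ is left undecided. Indeed, if (ii) does not apply to $(t,s)$, then $r<R(t+2,\,s-2)$, so (i) applies to all larger values of~$t$. Theorem~\ref{thm-AK} concerns the types with $s=t$.

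\begin{cor}\label{cor}
Let $0\le a<b\le r$ with $b-a$ odd. If $a$ is even, or if $b-a\le(r-3)/2$, then every $r$-regular graph has an $\{a,b\}$-factor.
\end{cor}

For two-element sets we can say more. The next theorem shows that, beyond the threshold, a $\{t,\,r-s\}$-factor needs exactly the edge-connectivity that is needed in~\cite{BSW} for an $(r-s)$-factor alone.

\begin{thm}\label{thm-conn}
Let $r,s,t,\ell$ be odd positive integers with $3\le t\le s$ and $r\ge R(t,s)$. Then every $\ell$-edge-connected $r$-regular graph has a $\{t,\,r-s\}$-factor if and only if $s\ell\ge r$.
\end{thm}

\begin{thm}\label{thm-exact}
Let $r,s,t$ be odd with $5\le t\le s/4$ and $s<r$. Then every $r$-regular graph has a $\{t,\,r-s\}$-factor if and only if $r\le t(s-t+5)$.
\end{thm}

Both theorems remain true when restricted to simple graphs. For larger sets, simple graphs can behave differently, as our last result shows.

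\begin{thm}\label{thm-simple}
Let $k$, $k+2$ and $h$ lie in $\{0,1,\ldots,r\}$, with $h-k$ odd. Then every simple $r$-regular graph has a $\{k,\,k+2,\,h\}$-factor.
\end{thm}

We shall use two criteria of Lov\'asz~\cite{Lov70,Lov72}; see also \cite[Theorems 4.1 and 6.1]{AKB}. Write $f(S)=\sum_{v\in S}f(v)$, and let $e(S,T)$ be the number of edges between disjoint sets $S$ and~$T$.

\begin{thm}[Lov\'asz]\label{thm-Lov}
Let $g\le f$ be integer functions on the vertices of a graph~$G$. For disjoint $S,T\subseteq V(G)$, let $q$ be the number of components $D$ of $G-S-T$ with $f(D)+e(D,T)$ odd, and let $q^*$ be the number of these on which $g=f$.
\begin{enumerate}
\item[{\rm(i)}] There is a spanning subgraph $F$ with $g\le d_F\le f$ if and only if
\[
f(S)-g(T)+d_G(T)-e(S,T)-q^*\ge0\qquad\hbox{for all }S,T.
\]
\item[{\rm(ii)}] Suppose that $g\equiv f\pmod2$. There is a spanning subgraph $F$ with $g\le d_F\le f$ and $d_F\equiv f\pmod 2$ if and only if
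\[
\eta(S,T)=f(S)-g(T)+d_G(T)-e(S,T)-q\ge0\qquad\hbox{for all }S,T.
\]
Moreover, $\eta(S,T)\equiv f(V(G))\pmod2$.
\end{enumerate}
\end{thm}

The constructions are given in Section~\ref{sec-neg}, the existence proofs in Section~\ref{sec-pos}, and the proof of Theorem~\ref{thm-simple} in Section~\ref{sec-simple}. We regard a spanning subgraph as a coloring in which its edges are red and the other edges are blue. Unless stated otherwise, $r,s,t$ are odd and $1\le t\le s<r$.

\section{Regular graphs without $H$-factors}\label{sec-neg}

The constructions in \cite{LWY} and \cite{AR} attach many subgraphs of odd order to one vertex. We iterate this idea, so that each round makes the attachments of the next round cheaper.

Call a vertex {\em low} if its red degree is odd and at most~$t$, and {\em high} if its blue degree is odd and at most~$s$. If $H$ has type $(t,s)$, then every vertex of an $H$-factor is either low or high.

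Fix an odd number $\ell\ge1$. For even $j\ge2$, put
\[
k_j=\max\{\ell,\ t+s+5-2j\}.
\]
For even $j$ and odd $k$, we define a graph $J_j(k)$ with a root that carries $k$ half-edges. The graph $J_0(k)$ consists of the root alone. For $j\ge2$, take $j$ copies of $J_{j-2}(k_j)$ and attach all their half-edges to a new root. In both cases, add loops at the root until its degree is~$r$. For $j\ge 2$ this requires $jk_j+k\le r$. Since $k_j$ does not increase with~$j$, the graph $J_j(k)$ exists for all odd $k\le k_j$ provided that
\begin{equation}\label{eq-exist}
r\ge(j+1)\ell\quad\hbox{and}\quad r\ge i\,(t+s+7-2i)\quad\hbox{for }i=3,5,\ldots,j+1.
\end{equation}

\begin{lem}\label{lem-J}
Let $j\le t+1$, and color $J_j(k)$ so that every vertex is low or high. If the root is low, then the number of red half-edges is odd and at most $t-j$. If the root is high, then the number of blue half-edges is odd and at most $s-j$.
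\end{lem}

\begin{proof}
This is clear for $j=0$. Let $j\ge2$, and suppose that the root is low. By induction, a copy of $J_{j-2}(k_j)$ with a low root sends it an odd number of red edges, while a copy with a high root sends it at least
\[
k_j-(s-j+2)\ge t-j+3\ge2
\]
red edges. If some copy had a high root, then the total would be at least $(t-j+3)+(j-1)>t$. So each of the $j$ copies sends an odd number of red edges, and the assertion follows because $j$ is even. For a high root, interchange the colors and the roles of $s$ and~$t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}{\rm(ii)}]
Take $\ell=1$. Since $k_{t+1}=s-t+3$, the hypotheses ensure that $J_{t+1}(1)$ exists. Attach $r$ copies of it to a new vertex~$u$. In an $H$-factor, Lemma~\ref{lem-J} shows that the root of each copy is high and that its edge to~$u$ is blue. Thus $u$ has red degree $0\notin H$, a contradiction.

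Now suppose that all elements of $H$ are congruent modulo some $p>1$. Replace every edge or loop $vw$ by a copy of $K_{r,r}-xy$ together with the edges $vx$ and~$yw$. The new graph is simple and $r$-regular. In any $H$-factor of it, the two sides of a copy have congruent red degree sums modulo~$p$. So $vx$ and $yw$ have the same color, and we would obtain an $H$-factor of the original graph.
\end{proof}

When only two degrees are allowed, many vertices can be forced to act as a single one.

\begin{lem}\label{lem-pair}
Let $j$ be even with $2\le j\le t-1$. Suppose that \eqref{eq-exist} holds, that $r>t(s+2-j)$, and that $r>s\ell$. Then some $\ell$-edge-connected simple $r$-regular graph has no $\{t,\,r-s\}$-factor.
\end{lem}

\begin{proof}
Put $k=\max\{\ell,\,s+2-j\}$ and $k'=\max\{\ell,\,t+2-j\}$. Both are at most~$k_j$. Since $s(t+2-j)\le t(s+2-j)$, we have $tk<r$ and $sk'<r$. By Lemma~\ref{lem-J}, in a $\{t,\,r-s\}$-factor every copy of $J_j(k)$ has a red half-edge, and every copy of $J_j(k')$ has a blue one. Note also that
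\[
\lfloor r/3\rfloor\ge\max\{\ell,\ t+s+1\}.
\]

Let $N$ be large. Form a bipartite graph $B$ with sides $A=\{a_0,\ldots,a_N,a'_1,\ldots,a'_N\}$ and $\{b_1,\ldots,b_N\}$. Join $b_i$ to each of $a_{i-1}$, $a_i$, $a'_i$ by $\lfloor r/3\rfloor$ or $\lceil r/3\rceil$ edges, so that $b_i$ has degree~$r$. Take two copies of~$B$, and join their vertices~$a_0$ by $\lfloor r/3\rfloor$ edges. In each copy, the vertices of $A$ still have room for at least $rN$ edges.

Attach at least $t(N+1)+1$ copies of $J_j(k)$ to the first copy of~$A$, and $s(N+1)+1$ copies of $J_j(k')$ to the second, using one extra copy of $J_j(k)$ if this is needed to make the order even. There is room for this when $N$ is large, as $tk<r$ and $sk'<r$. Add edges and loops arbitrarily to obtain an $r$-regular graph~$G$.

A cut with fewer than $\ell$ edges splits neither the union of the two copies of~$B$ nor any attached graph, since each is connected by bundles of at least $\ell$ parallel edges. As $k,k'\ge\ell$, the graph $G$ is $\ell$-edge-connected.

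Suppose that $G$ has a $\{t,\,r-s\}$-factor. A low vertex and a high vertex are joined by at most $t+s$ edges. So the vertices of both copies of $B$ are all low or all high. If they are low, then at most
\[
t(2N+1)-tN=t(N+1)
\]
red edges go from the first copy of $A$ to the attached graphs, which is too few. If they are high, we count blue edges in the second copy and reach the same contradiction.

Finally, we apply Meredith's operation~\cite{Mer}. Replace each vertex by a copy of $K_{r,r-1}$, and move its $r$ edge-ends to the $r$ vertices of the larger side. The new graph is simple and $r$-regular. It is $\ell$-edge-connected, because $K_{r,r-1}$ is $(r-1)$-edge-connected. In a $\{t,\,r-s\}$-factor of it, the number of old edge-ends at a copy that are red is congruent to $rt-(r-1)t=t$ modulo $r-s-t$. Since $r-s-t>s\ge t$, this number is $t$ or $r-s$. We would thus obtain a $\{t,\,r-s\}$-factor of~$G$.
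\end{proof}

\section{The existence of $\{t,\,r-s\}$-factors}\label{sec-pos}

In this section $G$ is a connected $r$-regular graph. For $X\subseteq V(G)$, let $\partial X$ be the set of edges with exactly one end in~$X$, and let $d(X)=|\partial X|$. We call $X$ {\em odd} or {\em even} according to the parity of~$|X|$, which is also that of~$d(X)$. Thus $d(X)\ge2$ for every even set other than $\emptyset$ and~$V(G)$. An odd set $P$ is {\em extreme} if $d(X)>d(P)$ for all odd $X\subsetneq P$.

A {\em coloring of $X$} is a coloring of the edges that have an end in~$X$. It is {\em good} if every vertex of $X$ has its red degree in~$H$. To treat both colors at once, we often single out one of them and call its edges {\em marked}.

We begin by putting Theorem~\ref{thm-Lov}(ii) into a numerical form. Let $\Gamma$ be a graph with $b$ additional half-edges, of which $y$ are marked. Half-edges are counted in the degree $\deg v$ and in $d(D)$. Let $g\le f$ satisfy $g\equiv f$ and $f(V(\Gamma))\equiv y\pmod2$. Some vertices are declared {\em special}; at all other vertices, $\deg$ and $f$ are odd. We wish to mark edges of $\Gamma$ so that the marked degree of each~$v$ lies in $\{g(v),\,g(v)+2,\,\ldots,\,f(v)\}$.

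\begin{lem}\label{lem-obs}
If there is no such marking, then there are disjoint sets $S,T$ with the following properties. Let $\varepsilon$ be the number of special vertices outside $S\cup T$, let $\mathcal D$ be the set of components of $\Gamma-S-T$ without special vertices, and put
\[
W=\deg(S)-\deg(T)+b-2y,\qquad n=f(S)-g(T)-y+2-\varepsilon.
\]
\begin{enumerate}
\item[{\rm(a)}] We have $W\ge n$. If $d(D)\ge\kappa\ge1$ for all odd $D\in\mathcal D$, then $W\ge\kappa n$.
\item[{\rm(b)}] We have $\sum_{D\in\mathcal D}\bigl(d(D)-2\bigr)\le W-2n$.
\item[{\rm(c)}] We have $\deg(T)-e(S,T)\le|\mathcal D|-n+b-y$.
\item[{\rm(d)}] If $S=T=\emptyset$, then $\Gamma$ is disconnected.
\end{enumerate}
\end{lem}

\begin{proof}
At each vertex, subtract the number of marked half-edges from $g$ and~$f$. Theorem~\ref{thm-Lov}(ii) then gives $S,T$ with $\eta(S,T)\le-2$. If both are empty, then $q\ge2$, which proves~(d).

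End each half-edge at a new leaf. Let $T^*$ consist of $T$ and the leaves of the marked half-edges, and let $S^*$ consist of $S$ and the other leaves. Put
\[
\sigma=\deg(S^*)-e(S^*,T^*),\qquad\tau=\deg(T^*)-e(S^*,T^*).
\]
Then $\sigma-\tau=W$ and $\eta(S,T)=f(S)-g(T)-y+\tau-q$.

A member $D$ of $\mathcal D$ is counted by $q$ exactly when $|D|+e(D,T^*)$ is odd, that is, when $e(D,S^*)$ is odd. Suppose that $D_1,\ldots,D_p$ are the counted members with no edge to~$T^*$, and that there are $h$ other counted members. Each $D_i$ is odd. From $q\le p+h+\varepsilon$ we get
\begin{equation}\label{eq-tau}
h\le\tau\le p+h-n\le|\mathcal D|-n.
\end{equation}
In particular $p\ge n$. Also $h+\sum d(D_i)\le\sigma=W+\tau$, and so $\sum(d(D_i)-1)\le W-n$. This gives~(a). Parts (b) and~(c) follow from \eqref{eq-tau}, since $\sum_{D\in\mathcal D}d(D)\le\sigma+\tau=W+2\tau$ and $\deg(T)-e(S,T)\le\tau+b-y$.
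\end{proof}

In every application, $\Gamma$ consists of a set $Z\subseteq V(G)$ and possibly one special vertex~$z$ obtained by contraction. We always write
\[
m=|S\cap Z|-|T\cap Z|.
\]
We call $z$ {\em free} if only the parity of its marked degree is prescribed. In that case we take $f(z)$ and $-g(z)$ very large, so that $z\notin S\cup T$ by~(a).

\begin{lem}\label{lem-ext}
Let $c<r$ and $y$ be odd positive integers. Let $P$ be an odd set with $d(P)=k$, such that $d(X)\ge\kappa>k$ for all odd $X\subsetneq P$. Suppose that
\[
c\kappa\ge r,\qquad k-y\le r-c,\qquad (c-y+2)\kappa>r+k-2y.
\]
Then any marking of exactly $y$ edges of $\partial P$ extends to a coloring of $P$ in which all vertices of $P$ have marked degree~$c$.
\end{lem}

\begin{proof}
Otherwise Lemma~\ref{lem-obs} applies with $Z=P$, $W=rm+k-2y$ and $n=cm-y+2$. The hypotheses give $\kappa n>W$ if $m\ge1$, and $W<n$ if $m\le-1$. So $m=0$, and (b) reads $\sum(d(D)-2)\le k-4$. But $P-S-T$ is odd, so it has an odd component, whose term is at least $k-2$. All other terms are nonnegative, a contradiction.
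\end{proof}

Let $c<r$ be an odd positive integer such that a vertex of marked degree $c$ has its red degree in~$H$. An odd set $X$ is {\em $c$-small} if $d(X)<r/c$. Minimal $c$-small sets are extreme. The next lemma reduces the problem to these sets. The weighting by $\theta$ and $1-\theta$ in its proof is a standard device; see~\cite{AKB}.

\begin{lem}\label{lem-small}
If every minimal $c$-small set $P$ has a good coloring with no marked edge in $\partial P$, then $G$ has an $H$-factor.
\end{lem}

\begin{proof}
For such a set $P$, we have $d(P)\le(r-1)/c\le r-c$. By Lemma~\ref{lem-ext} with $y=1$ and $\kappa=\lceil r/c\rceil$, any marking of exactly one edge of $\partial P$ also extends to a good coloring of~$P$.

Take a maximal family of disjoint minimal $c$-small sets, and contract each of them to a vertex, deleting the edges inside it. Put $(g,f)=(0,1)$ at the new vertices and $g=f=c$ elsewhere. It suffices to verify the condition of Theorem~\ref{thm-Lov}(i). With $\theta=c/r$ we have $g\le\theta\deg\le f$, so it is enough to prove that
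\[
q^*\le\theta\bigl(\deg(S)-e(S,T)\bigr)+(1-\theta)\bigl(\deg(T)-e(S,T)\bigr).
\]
A component $D$ counted by $q^*$ contains no new vertex, and $e(D,S)$ is odd. If $e(D,T)\ge1$, then $D$ contributes at least $\theta+(1-\theta)=1$ to the right-hand side. Otherwise $D$ is odd. By the maximality of the family it is not $c$-small, so it contributes $\theta d(D)\ge1$.
\end{proof}

Until the end of Lemma~\ref{lem-one}, let $H=\{t,\,r-s\}$ and
\[
E=\min\{s+t+1,\ r-s\}.
\]
We put $c=t$ when red is marked, and $c=s$ when blue is marked. An $r$-regular graph of least order without an $H$-factor is called a {\em minimal counterexample}. It is clearly connected. We restrict its structure by splicing edges, as was done for $5$-regular graphs in~\cite{BKM}.

\begin{lem}\label{lem-bal}
A minimal counterexample has no disjoint nonempty sets $S,T$ with $|S|=|T|$ and $r|T|-e(S,T)\le E$.
\end{lem}

\begin{proof}
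Choose such a pair with $|S|$ least. Call an edge-end at $S\cup T$ {\em loose} if its edge does not join $S$ to~$T$, and let $L(X)$ be the number of loose ends at~$X$. Then $L(S)=L(T)\le E$. Match the loose ends at $S$ with those at~$T$, delete $S\cup T$, and splice edges together at matched ends, discarding any closed cycles. The resulting smaller $r$-regular graph, which may be empty, has an $H$-factor. This colors all edges of $G$ that do not join $S$ to~$T$, if we color the discarded cycles red. Matched ends have the same color.

Since $E\le s+t+1$, we can choose the marked color so that $M(S)=M(T)\le c$, where $M$ counts the marked loose ends. It remains to find a subgraph with degrees $c-M(v)$ in the bipartite graph between $S$ and~$T$. By the max-flow min-cut theorem, it exists provided that
\begin{equation}\label{eq-Ore}
c\mu-M(S')+M(T')+e(T',\,S-S')\ge0
\end{equation}
for all $S'\subseteq S$ and $T'\subseteq T$, where $\mu=|S'|-|T'|$.

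This is clear if $\mu\ge1$. If $\mu\le-1$, then $e(T',\,S-S')\ge-r\mu+L(S')-L(T')$, so the left-hand side is at least $r-c-L(T')\ge0$. Suppose that \eqref{eq-Ore} fails with $\mu=0$. Then $\emptyset\ne S'\ne S$, and the sets $S''=S-S'$ and $T''=T-T'$ satisfy
\[
r|S''|-e(S'',T'')=L(S'')+e(T',S'')<L(S'')+M(S')\le E.
\]
This contradicts the choice of $S$ and~$T$. So $G$ has an $H$-factor, a contradiction.
\end{proof}

\begin{lem}\label{lem-even}
Let $w,\kappa$ be positive integers with $w\le s$ and $w\kappa\ge r$. A minimal counterexample has no even set $Z\ne\emptyset,V(G)$ such that $d(X)\ge\kappa$ for all odd $X\subseteq Z$ and
\[
d(Z)\le\min\bigl\{\kappa-1,\ E,\ (s-w+1)+\max\{0,\,t-w+1\}\bigr\}.
\]
\end{lem}

\begin{proof}
Choose such a set $Z$ minimal, and put $b=d(Z)$. Delete $Z$ and splice the edges of $\partial Z$ in pairs. An $H$-factor of the smaller graph gives a good coloring of $V(G)-Z$ in which each color occurs an even number of times on~$\partial Z$. We can choose the marked color so that $c\ge w$ and the number $y$ of marked edges of $\partial Z$ is at most $c-w+1$.

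This coloring does not extend to~$Z$. So Lemma~\ref{lem-obs} applies with $g=f=c$, $W=rm+b-2y$ and $n=cm-y+2$. If $m\ge1$, then $\kappa n\ge rm+\kappa>W$. If $m\le-1$, then $W<n$, as $b\le r-c$. So $m=0$, and (b) gives $d(D)\le b-2$ for all $D\in\mathcal D$. Such a set $D$ can be neither odd nor, by minimality, even. Hence $\mathcal D=\emptyset$ and $Z=S\cup T$. Now (c) gives $r|T|-e(S,T)\le b-2$, contradicting Lemma~\ref{lem-bal}.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem-three}
Let $i\le t$ be odd with $t+3\le2i\le s+5$, and put $K=t+s+5-2i$. If
\begin{equation}\label{eq-hyp}
r\le iK\qquad\hbox{and}\qquad r<iK+2(2i-t-3),
\end{equation}
then $\{t,\,r-s\}$ is $r$-unavoidable.
\end{lem}

\begin{proof}
Note that $3\le i\le t$. Let $G$ be a minimal counterexample. By Lemma~\ref{lem-small}, some minimal $t$-small set $P_0$ has no good coloring with $\partial P_0$ entirely blue.

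Suppose first that $r\le t(s-t+3)$. Then $d(P_0)\le s-t+1$, and Lemma~\ref{lem-ext} with $c=s$, $y=d(P_0)$ and $\kappa=\lceil r/t\rceil$ provides such a coloring. Therefore $r>t(s-t+3)\ge2s+t$, and so
\[
r-t\ge2s+2,\qquad E=s+t+1.
\]

Put $\beta=s+3-i$. Both $\beta$ and $K$ are odd, $K-\beta=t+2-i\le t-1$, and $i\le\beta+2\le K\le s+2$. For $\beta+2\le\kappa\le K$ we have
\begin{equation}\label{eq-key}
(t+\beta+2-\kappa)\,\kappa=iK+(K-\kappa)(\kappa-i)\ge r.
\end{equation}
In particular $r\le t(\beta+2)$, so $d(P_0)\le\beta$. We obtain a contradiction by showing, by induction on~$|P|$, that every extreme set $P\subseteq P_0$ with $k=d(P)\le K$ has one of the following properties.
\begin{enumerate}
\item[(A)] There is a good coloring of $P$ with $\partial P$ entirely blue.
\item[(B)] We have $k>\beta$, and every coloring of $\partial P$ with exactly $\beta$ blue edges extends to a good coloring of~$P$.
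\end{enumerate}

Suppose that $d(X)\ge K+2$ for all odd $X\subsetneq P$. Apply Lemma~\ref{lem-ext} with $c=s$, $\kappa=K+2$ and $y=\min\{k,\beta\}$. Its first two conditions are clear. For the third, if $k\ge\beta$, then
\[
(s-y+2)\kappa-k+2y\ge(i-1)(K+2)-K+2\beta=iK+2(2i-t-3)>r,
\]
and if $k<\beta$, then $(s-y+2)\kappa>iK\ge r$. Thus (A) or (B) holds.

Otherwise, choose an odd set $Q\subsetneq P$ with $\kappa=d(Q)$ least and, subject to this, with $|Q|$ least. Then $Q$ is extreme, $k<\kappa\le K$ and $t\kappa\ge r$. Put $x=0$ if $Q$ has property~(A). If not, then $Q$ has property~(B), and we put $x=\kappa-\beta$. In both cases $x$ is even and, by~\eqref{eq-key},
\begin{equation}\label{eq-x}
0\le x\le t+2-i,\qquad (t-x+2)\kappa\ge r.
\end{equation}
Every coloring of $\partial Q$ with exactly $x$ red edges extends to a good coloring of~$Q$.

Color $\partial P$ blue, and let red be marked. Let $\Gamma$ consist of $Z=P-Q$ and a special vertex~$z$ that receives the edges from $Z$ to~$Q$. Its half-edges are the $b$ edges of $\partial P$ at~$Z$. Thus $y=0$ and $b-\deg z=k-\kappa$. Put $g=f=t$ on~$Z$, and $g(z)=f(z)=x$. If the required marking exists, then $P$ has property~(A). If not, Lemma~\ref{lem-obs} gives one of the following:
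\[
\begin{array}{lll}
z\in S, & W\le rm+k+\kappa,\quad & n=tm+x+2;\\[3pt]
z\notin S\cup T,\quad & W\le rm+k, & n=tm+1;\\[3pt]
z\in T, & W=rm+k-\kappa, & n=tm-x+2.
\end{array}
\]
If $m\le-1$, then in all three cases $W-n\le-(r-t)+2K-4<0$. If $m\ge0$ in the first two cases, or $m\ge1$ in the third, then $\kappa n>W$ by $t\kappa\ge r$ and~\eqref{eq-x}. So (a) leaves only $z\in T$ and $m=0$.

In this case $W\le-2$ and $n=2-x$, so $x\ge4$ by~(a). By (b), every $D\in\mathcal D$ satisfies
\[
d(D)\le2x-4<x+\beta=\kappa,
\]
and is therefore even. Take $w=t-x+2$ in Lemma~\ref{lem-even}. Since $\kappa\le E$ and $s+t-2w+2\ge2x-2$, no such set $D$ exists. Hence $Z=S\cup T_0$, where $T_0=T-\{z\}$. Now (c) gives
\[
r|T_0|-e(S,T_0)\le x-2+b\le t-3+K\le E,
\]
contradicting Lemma~\ref{lem-bal}. This finishes the induction.
\end{proof}

For $t=1$ the colors exchange roles: inside each minimal small set, we give all but one of the vertices the even red degree.

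\begin{lem}\label{lem-one}
If $r\le2s-1$, then $\{1,\,r-s\}$ is $r$-unavoidable.
\end{lem}

\begin{proof}
Let $G$ be a minimal counterexample, let blue be marked, and put $a=r-s$. Then $2\le a\le s-1$ and $E=a$. We first note that
\begin{equation}\label{eq-even}
\parbox{0.8\textwidth}{every even set $Z\ne\emptyset,V(G)$ with $d(Z)\le a$ contains an odd set $X$ with $d(X)<d(Z)$.}
\end{equation}
This is Lemma~\ref{lem-even} with $\kappa=d(Z)+1$ and $w=s+1-d(Z)$, for which $w\kappa\ge2s>r$.

We claim that every extreme set $P$ with $d(P)<a$ has a good coloring in which exactly one vertex has red degree~$1$. In such a coloring, $\partial P$ has an odd number of red edges. Since $s$-small sets have $d(P)=1$, the claim and Lemma~\ref{lem-small} give an $H$-factor of~$G$, which is the desired contradiction.

We use induction on~$|P|$. In both cases below, $z$ is a free vertex that receives the edges from $Z$ to $V(G)-P$.

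\smallskip\noindent{\em Case 1.} Every odd $X\subsetneq P$ has $d(X)\ge a+1$.

By \eqref{eq-even}, the same bound holds for all nonempty $X\subsetneq P$. Take $Z=P$, and declare one vertex $v\in P$ special. Put $g=f=r-1$ at~$v$ and $g=f=s$ on the rest of~$P$, and let $z$ have even parity. Suppose that there is no such marking. In Lemma~\ref{lem-obs} we have $W=rm$, and $n$ equals $sm-a+2$, $sm$ or $sm+a$ according as $v$ lies in~$T$, outside $S\cup T$, or in~$S$. So $n\ge sm-a+2$.

If $m\le-1$, then $W-n\le a(m+1)-2<0$. If $m\ge1$, then
\[
(a+1)n\ge(a+1)(s-a+2)m>(s+a)m=W.
\]
So $m=0$. By (b), $(a-1)|\mathcal D|\le2a-4$, whence $|\mathcal D|\le1$. By (c), $r|T|-e(S,T)\le a-1$. Lemma~\ref{lem-bal} gives $S=T=\emptyset$. This contradicts~(d), since $\Gamma$ is connected.

\smallskip\noindent{\em Case 2.} Some odd $Q\subsetneq P$ has $d(Q)\le a-1$.

Choose $Q$ with $\kappa=d(Q)$ least and then with $|Q|$ least. It is extreme, and $3\le\kappa\le a-1$. Color $Q$ by induction, and put $Z=P-Q$. By \eqref{eq-even}, $d(X)\ge\kappa$ for all nonempty $X\subseteq Z$. Regard the $b\le\kappa$ edges between $Z$ and $Q$ as half-edges. Since $\partial Q$ has a red edge, the number $y$ of blue ones is at most $\kappa-1$. Put $g=f=s$ on~$Z$, and give $z$ the parity of~$y$. Suppose that there is no such marking. In Lemma~\ref{lem-obs} we have $W=rm+b-2y$ and $n=sm-y+1$.

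If $m\le-1$, then $W-n\le-a+b-y-1<0$. If $m\ge1$, then
\[
\kappa n-W\ge\kappa s-(\kappa-2)y-r\ge\kappa(s+3-\kappa)-2-r\ge3s-2-r>0.
\]
So $m=0$. By (b), $(\kappa-2)|\mathcal D|\le b-2$, whence $|\mathcal D|\le1$. By (c), $r|T|-e(S,T)\le b<a$, and again $S=T=\emptyset$. By (d), $\Gamma$ has a component $D$ not containing~$z$. All edges of $\partial D$ go to~$Q$, and there are at least $\kappa=d(Q)$ of them. Thus $d(Q\cup D)=0$, which is impossible as $G$ is connected and $P\ne V(G)$.
\end{proof}

We can now assemble the results.

\begin{proof}[Proof of Theorem~\ref{thm-main}{\rm(i)}]
For $t=1$, this is Lemma~\ref{lem-one}. Let $t\ge3$, and put $\varphi(i)=i(t+s+5-2i)$, so that
\[
\varphi(i+2)-\varphi(i)=2(t+s+1-4i).
\]
Choose an odd $i\in[3,t]$ with $\varphi(i)=R(t,\,s-2)$. By maximality, $i=3$ or $4i\le t+s+9$, and so $2i\le s+5$. Likewise $i=t$ or $4i\ge t+s+1$, and so $2i\ge t+3$ unless $s=t$ and $2i=t+1$. Outside this exceptional case, Lemma~\ref{lem-three} applies with~$i$.

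In the exceptional case, $i+2\le t$ and $2(i+2)=t+5=s+5$. Since $r$ and $\varphi(i)$ are odd, we have $r\le\varphi(i)-2=\varphi(i+2)$. So Lemma~\ref{lem-three} applies with $i+2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{thm-Pet}, we may assume that $r$ is odd, and clearly also that $0<a<b<r$. If $\{a,b\}$ has type $(t,s)$, then $t+s$ equals $r+(b-a)$ for even~$a$, and $r-(b-a)$ for odd~$a$. Hence $r\le2(t+s)-3$. After taking complements if necessary, we have $t\le s$. Since $R(t,\,s-2)\ge2(t+s)-1$, Theorem~\ref{thm-main}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conn}]
If $s\ell\ge r$, then there are no $s$-small sets, and Lemma~\ref{lem-small} applies. If $s\ell<r$, use Lemma~\ref{lem-pair} with $j=t-1$, noting that $R(t,s)>t(s-t+3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exact}]
If $r\le t(s-t+5)$, use Lemma~\ref{lem-three} with $i=t$. Otherwise, use Lemma~\ref{lem-pair} with $j=t-3$ and $\ell=1$. Condition~\eqref{eq-exist} holds because, for $i\le t-2$ and $s\ge4t$,
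\[
i\,(t+s+7-2i)\le(t-2)(s-t+11)\le t(s-t+5)<r.\qedhere
\]
\end{proof}

The bound $(r-3)/2$ in Corollary~\ref{cor} cannot be raised to $(r+3)/2$. Indeed, let $r\ge7$ and $r\equiv3\pmod4$. By Theorem~\ref{thm-main}(ii) with $t=1$ and $s=(r-5)/2$, some simple $r$-regular graph has no $\{1,\,(r+5)/2\}$-factor.

\section{General factors in simple regular graphs}\label{sec-simple}

Here we use the fact that, in a simple graph, a set with few boundary edges has many vertices.

\begin{proof}[Proof of Theorem~\ref{thm-simple}]
We may assume that $G$ is connected, that $r$ is odd, and that $0,r\notin H=\{k,\,k+2,\,h\}$. By taking complements, we may assume that $c=k+2$ is odd. By Corollary~\ref{cor}, we may assume that $\Delta=h-c$ is positive. Let $P$ be a minimal $c$-small set. By Lemma~\ref{lem-small}, it suffices to find a spanning subgraph of $G[P]$ with all degrees in~$H$.

Choose a minimal nonempty set $X\subseteq P$ with $d(X)<r$. As $G$ is simple, $d(X)\ge|X|(r+1-|X|)$, and so $|X|>r$. Hence some $v\in X$ has all its neighbors in~$X$. Moreover, every $u\in X$ has at least $(r+1)/2$ neighbors in~$X$, because $d(X-u)>d(X)$.

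Apply Theorem~\ref{thm-Lov}(ii) to $G[P]$, with $g(v)=f(v)=h$ and $(g,f)=(c-2,\,c)$ elsewhere. If there is no such subgraph, then $\eta=\eta(S,T)\le-2$ for some $S,T$.

Put $\theta=c/r$. Give weight $\theta$ to each edge-end at $S$ whose edge does not go to~$T$, and to each edge of $\partial P$ at $P-S-T$. Give weight $1-\theta$ to each edge-end at $T$ whose edge lies in $G[P]$ and does not go to~$S$. Let $\omega$ be the total weight. Since $G$ is $r$-regular and $\theta d(P)<1$, we have
\[
\eta>\omega-q-1+2|T-\{v\}|+\Delta\bigl(|S\cap\{v\}|-|T\cap\{v\}|\bigr).
\]
A component that is counted by $q$ and avoids $v$ has an odd number of edges to $S\cup(V(G)-P)$. As in Lemma~\ref{lem-small}, its boundary edges carry weight at least~$1$. So $q\le\omega+1$, and $\eta\le-2$ forces $v\in T$.

Let $\sigma$ and $\tau$ be the numbers of weighted ends at $S$ and at~$T$, respectively, on edges of $G[X]$. Each component $D$ of $G[P]-S-T$ that meets $X$ has $d(D\cap X)\ge r$, by the choice of~$X$. So there are at most $(\sigma+\tau+d(X))/r$ such components. The other counted components take their weight from edges outside $G[X]$. Hence
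\[
\eta>\frac{c-1}{r}\,\sigma+\Bigl(1-\frac{c+1}{r}\Bigr)\tau+2(|T|-1)-\Delta-2.
\]
Let $p$ be the number of neighbors of $v$ in~$S$. Counting the edges at $v$ and at these neighbors, we find that
\[
\tau\ge r-p,\qquad\sigma\ge p\,\frac{r-1}{2}-r(|T|-1).
\]
Since $c\ge3$, it follows that
\[
\eta>\Bigl(1-\frac1r\Bigr)p+\Bigl(1-\frac{c+1}{r}\Bigr)(r-p)-\Delta-2\ge r-h-3\ge-2,
\]
a contradiction.
\end{proof}

For example, if $r\ge11$ is odd, then every simple $r$-regular graph has a $\{1,\,r-3,\,r-1\}$-factor, although this set has type $(1,3)$ and is not $r$-unavoidable. So the divisibility hypothesis in Theorem~\ref{thm-main}(ii) cannot be dropped. We do not know whether a common divisor is always necessary for a simple counterexample.

\begin{prb}
Let $H\subseteq\{0,1,\ldots,r\}$, and suppose that the differences of its elements have greatest common divisor~$1$. Does every simple $r$-regular graph have an $H$-factor?
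\end{prb}

\end{document}
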